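\documentclass[aps,prl,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact Constraints on Hubble Attenuation and Amplification in Cold-Atom Universes of Finite Thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phonons in an expanding or contracting toroidal Bose-Einstein condensate experience an analogue of Hubble friction.
Its measured strength $\gamma_{\rm H}$ is about a third below the predicted value $\alpha$ [S.~Banik {\it et al.}, {\it Phys. Rev. Lett.} {\bf 128} 090401 (2022)], and ring thickness, radial mode mixing and nonlinearity have been proposed as causes.
Here, we treat these effects without perturbation theory.
For linear phonons and any ramp that leaves the background at rest, we show that $\gamma_{\rm H}-\alpha$, averaged over expansion and contraction, is a state function: mode mixing cancels exactly, leaving only the ratio of the phonon oscillator strengths of two static rings.
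We bound this ratio for harmonic Thomas-Fermi rings and find that the average lies between $0$ and $0.008$ for the experimental geometry, against a measured $-0.175(30)$.
Thickness therefore shifts the friction in the wrong direction, and mixing does not shift the average at all.
We also obtain two exact friction laws for waves of arbitrary amplitude, one of which holds at any thickness and temperature.
\end{abstract}

\maketitle

A scalar field in an expanding universe loses amplitude through ``Hubble friction'', a reversible effect that becomes a gain when space contracts.
Eckel {\it et al.}\ observed its analogue in an expanding ring-shaped Bose-Einstein condensate (BEC)~\cite{Eckel2018}.
Theory then predicted that its strength $\gamma_{\rm H}$ equals the exponent $\alpha$ with which the condensate's volume grows~\cite{Llorente2019,Eckel2021}.
Banik {\it et al.}\ tested this in both expansion and contraction and found $\gamma_{\rm H}<\alpha$~\cite{Banik2022}.
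They noted that their rings were thicker, and their phonons larger, than the theory allows.
Here, we go beyond that theory by: deriving an exact relation between expansion and contraction; bounding the effect of thickness, including its sign; and extending the friction law to arbitrary amplitude.

Sound in a moving fluid sees a curved spacetime~\cite{Unruh1981}, and atomic gases have used this correspondence to simulate Sakharov oscillations~\cite{Hung2013} and cosmological pair production~\cite{Viermann2022}.
Recent proposals include coasting and spherical universes~\cite{Xue2026,Zhai2026}.
Published treatments of the expanding ring reduce it to one dimension~\cite{Llorente2019,Eckel2021,Bhardwaj2021}, with transverse corrections estimated perturbatively~\cite{Eckel2021}.
We avoid this reduction by combining standard tools: time-reversal reciprocity~\cite{Onsager1931}, sum rules~\cite{Stringari1996} (applied to static annular BECs in Ref.~\cite{Cozzini2006}), and a convexity argument for spectral gaps~\cite{Bakry1985,McCann1997}.
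To our knowledge, their consequences for Hubble friction are new.

In a ring of radius $R(t)$, the lowest azimuthal phonon modulates the number of atoms per radian by $\delta n(t)\sin\theta$.
Reference~\cite{Banik2022} fits this signal to $\delta n\propto R^{\alpha}\,\partial_t\delta\phi$, where
\begin{equation}
\left\{\partial_t^2+\Big[2\gamma+\gamma_{\rm H}\frac{\dot R}{R}\Big]\partial_t+\omega^2\right\}\delta\phi=0 .
\label{eq:model}
\end{equation}
Here $\omega\propto R^{-1-\alpha/2}$, and $\gamma$ describes ordinary damping.
Two signals $a$ and $b$ have the Wronskian $W=\delta n_a\delta\dot n_b-\delta n_b\delta\dot n_a$.
By Eq.~\eqref{eq:model}, $W$ is $R^{2\alpha}\omega^2$ times the Wronskian of the two phases, up to a constant, and Abel's formula gives
\begin{equation}
W\propto R^{-2-\kappa}\,e^{-2\int\gamma\,dt},\qquad \kappa\equiv\gamma_{\rm H}-\alpha .
\label{eq:W}
\end{equation}
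Thus $\kappa$ measures how area in the $(\delta n,\delta\dot n)$ plane scales with $R$.
This meaning does not require Eq.~\eqref{eq:model}.
For any linear dynamics we define $\kappa$ from the initial and final phonon signals by $W_{\rm f}/W_{\rm i}=(R_{\rm f}/R_{\rm i})^{-2-\kappa}$, with ordinary damping divided out.

The experiment ramps between a small ring, $R_{\rm s}=11.9~\mu$m, and a large ring, $R_{\rm l}=38.4~\mu$m, so $\lambda\equiv R_{\rm l}/R_{\rm s}=3.23$.
It reports $\gamma_{\rm H}=0.28(4)$ and $\alpha=0.47(1)$ for expansion, and $\gamma_{\rm H}=0.36(3)$ and $\alpha=0.52(3)$ for contraction.
Hence $\kappa_{\rm e}=-0.19(4)$ and $\kappa_{\rm c}=-0.16(4)$, with mean $\bar\kappa=-0.175(30)$~\cite{Errors}.

We first consider small perturbations $\eta=(n_1,\phi_1)$ of the density and phase of $N$ atoms of mass $M$.
They obey the linearized three-dimensional Gross-Pitaevskii (GP) equation, or its hydrodynamic limit.
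Let $f=\sin\theta$ and $F=\int fn_1\,d^3x=\pi\,\delta n$.
A potential pulse $Af\,\delta(t-t')$ imprints the phase $-Af/\hbar$ and produces the signal $F(t)=-AK(t,t')$.
In a static ring the response is a sum over normal modes,
\begin{equation}
K=\sum_k\frac{w_k}{\omega_k}\sin\omega_k(t-t'),\qquad w_k\equiv\frac{NZ_k}{2MR^2}.
\label{eq:static}
\end{equation}
We drop the index for the phonon and call $Z$ its oscillator strength.
It equals 1 for an infinitely thin ring.

We assume that the expansion carries the background from the ground state of the small ring to that of the large ring, and that the contraction uses the same atom number and the time-reversed potential.
The speed of the ramp, the trap's shape and the excitation of the background \emph{during} the ramp are unrestricted.
Such ramps exist at any speed~\cite{Masuda2010}.
The experiment used a time-symmetric profile, and reported that the cloud follows it with no overshoot or residual oscillation~\cite{Banik2022}.

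Because the dynamics is Hamiltonian, its propagator $U(t,t')$ preserves
\begin{equation}
\Omega(\eta,\eta')=\hbar\int(n_1\phi_1'-\phi_1n_1')\,d^3x .
\end{equation}
With $\eta_0=(0,f/\hbar)$ we have $F=\Omega(\eta,\eta_0)$, and so $K(t,t')=\Omega(U(t,t')\eta_0,\eta_0)$.
Time reversal, $\Theta(n_1,\phi_1)=(n_1,-\phi_1)$, changes the sign of both $\Omega$ and $\eta_0$.
By our assumption the contracting background is the time reverse of the expanding one, so $U_{\rm c}(t,t')=\Theta U_{\rm e}(-t,-t')\Theta$.
It follows that
\begin{align}
K_{\rm c}(t,t')&=-\Omega(U_{\rm e}(-t,-t')\eta_0,\eta_0)\nonumber\\
&=-\Omega(\eta_0,U_{\rm e}(-t',-t)\eta_0)=K_{\rm e}(-t',-t).
\label{eq:recip}
\end{align}

Now place the pulse before the ramp and the measurement after it, and expand in the normal modes of the two static rings.
With $u(t)=(\cos\omega t,\sin\omega t)^{T}$, the phonon-to-phonon part of $K_{\rm e}$ is $u_{\rm l}(t)^T\mathsf M\,u_{\rm s}(-t')$.
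The constant $2\times2$ matrix $\mathsf M$ contains the effect of every mode visited during the ramp.
By Eq.~\eqref{eq:recip}, the corresponding part of $K_{\rm c}$ is $u_{\rm s}(t)^T\mathsf M^T u_{\rm l}(-t')$.
Before the ramp, the phonon term of Eq.~\eqref{eq:static} has the same form, with matrix $(w/\omega)\sigma_x$, where $\sigma_x$ is the Pauli matrix.

For any matrix $\mathsf A$, the signals $u(t)^T\mathsf A v_a$ and $u(t)^T\mathsf A v_b$ have Wronskian $\omega\det\mathsf A\,\det(v_a,v_b)$.
The last factor depends only on the imprints and cancels in $W_{\rm f}/W_{\rm i}$, leaving
\begin{equation}
\left(\frac{W_{\rm f}}{W_{\rm i}}\right)_{\rm e}=D\,\frac{w_{\rm l}}{w_{\rm s}},\qquad
\left(\frac{W_{\rm f}}{W_{\rm i}}\right)_{\rm c}=D\,\frac{w_{\rm s}}{w_{\rm l}}.
\label{eq:ratios}
\end{equation}
The \emph{same} number $D=-\omega_{\rm s}\omega_{\rm l}\det\mathsf M/(w_{\rm s}w_{\rm l})$ appears in both directions.
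It is the fraction of canonical phase-space area that remains in the phonon.
It equals 1 without mode mixing, and it is positive for any signal that Eq.~\eqref{eq:model} can describe.
Taking logarithms gives our central result,
\begin{equation}
\bar\kappa=\frac{\ln(Z_{\rm s}/Z_{\rm l})}{\ln\lambda},\qquad
\frac{\kappa_{\rm c}-\kappa_{\rm e}}{2}=\frac{\ln D}{\ln\lambda}.
\label{eq:main}
\end{equation}
Mode mixing of any strength moves the two measured coefficients by equal and opposite amounts.
Their mean does not depend on the ramp.
A damping factor common to both directions can be absorbed in $D$, and also leaves $\bar\kappa$ unchanged.
Read through Eq.~\eqref{eq:main}, the published fits give $D=1.02(4)$ and $Z_{\rm s}/Z_{\rm l}=0.81(3)$.

It remains to find $Z$, which is a static problem.
The experiment's trap is consistent with $V=M[\omega_r^2(r-R)^2+\omega_z^2z^2]/2$~\cite{Banik2022}.
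We take this potential with $\omega_r\le\omega_z$, and use Thomas-Fermi (T-F) hydrodynamics with no thin-ring approximation.
Let $\rho_\mu$ be the radial half-width and $\zeta=\rho_\mu/R$.
In the Supplemental Material we prove that the phonon is the only mode below $\omega_r$ with angular dependence $\sin\theta$.
Two exact moments of the spectrum then give
\begin{equation}
1+\frac{\zeta^2}{70}\le Z\le1+\frac{3\zeta^2}{16}\qquad(\zeta\le1/2).
\label{eq:Z}
\end{equation}
For $\zeta_{\rm s}\le1/2$ and any $\lambda>1$, the mean $\bar\kappa$ therefore lies between $-3\zeta_{\rm l}^2/(16\ln\lambda)$ and $3\zeta_{\rm s}^2/(16\ln\lambda)$.
At fixed $N$ and trap frequencies, $\zeta^2\propto R^{-5/2}$.
The lower bound on $Z_{\rm s}$ then exceeds the upper bound on $Z_{\rm l}$ once $\lambda^{5/2}>105/8$, so
\begin{equation}
0<\bar\kappa\le\frac{3\,\zeta_{\rm s}^2}{16\ln\lambda}\qquad(\lambda\ge2.81).
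\label{eq:sign}
\end{equation}

\begin{table}[b]
\begin{tabular}{lcc}
\hline\hline
 & $\bar\kappa$ & $Z_{\rm s}/Z_{\rm l}$\\
\hline
From the fits of Ref.~\cite{Banik2022} & $-0.175(30)$ & $0.81(3)$\\
Thin ring~\cite{Llorente2019,Eckel2021} & $0$ & $1$\\
This work, $\rho_\mu=2.5~\mu$m & $0$ to $0.0071$ & $1$ to $1.009$\\
This work, $\rho_\mu=5~\mu$m & $0$ to $0.029$ & $1$ to $1.034$\\
\hline\hline
\end{tabular}
\caption{\label{tab:summary}Direction-averaged $\gamma_{\rm H}-\alpha$. The last two rows are bounds for T-F rings, with $\rho_\mu$ the half-width of the small ring.}
\end{table}

Table~\ref{tab:summary} evaluates Eq.~\eqref{eq:sign}.
We read the quoted ring width of about $5~\mu$m as a full width, giving $\zeta_{\rm s}=0.21$, and conservatively also as a half-width, giving $\zeta_{\rm s}=0.42$.
With the measured sound speed $c_\theta=5.42$~mm/s, these imply $\omega_r\approx2c_\theta/\rho_\mu=4.3\times10^3$ and $2.2\times10^3~{\rm s}^{-1}$, both below $\omega_z=7.5\times10^3~{\rm s}^{-1}$.
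For the first reading, the allowed interval is four times narrower than the experiment's standard error.
For both, the measured value has the wrong sign.

The T-F approximation is not essential to the size of the effect.
In the full GP equation, provided that the phonon remains the only such mode below $\omega_r$ and the density at the axis is negligible, we find
\begin{equation}
1-\frac{\omega^2}{\omega_r^2}\le Z\le R^2\langle r^{-2}\rangle ,
\label{eq:GP}
\end{equation}
where the brackets average over atoms (see Supplemental Material).
With $\omega_{\rm s}\approx455~{\rm s}^{-1}$ this gives $Z_{\rm s}>0.95$ for either width, while $Z_{\rm l}$ can exceed 1 only at order $\zeta_{\rm l}^2$.
A ratio of $0.81$ remains out of reach.

We next allow arbitrary amplitude.
Take the exact many-body Hamiltonian, with any axisymmetric time-dependent trap and any velocity-independent, rotationally invariant interaction.
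Take any axisymmetric state with no atoms near the axis; it may be thermal or radially oscillating.
Define $\hat F=\sum_jf({\bf x}_j)$ and $\hat B=\sum_j|\nabla f({\bf x}_j)|^2/M$.
With symmetric operator ordering, the Heisenberg equations give $\partial_t\hat F=\sum_j{\bf p}_j\cdot\nabla f/M$.
They also give $\partial_t^2\hat F=\sum_j{\bf p}_j\cdot\nabla\nabla f\cdot{\bf p}_j/M^2$ plus a function of the positions alone.
A pulse of any strength shifts ${\bf p}_j\to{\bf p}_j-A\nabla f$, and therefore
\begin{align}
\partial_t\hat F&\to\partial_t\hat F-A\hat B,\nonumber\\
\partial_t^2\hat F&\to\partial_t^2\hat F-A\,\partial_t\hat B-\frac{A^2}{M^2}\sum_j\frac{\cos^2\theta_j\sin\theta_j}{r_j^4}.
\end{align}
By axisymmetry, only the terms linear in $A$ have nonzero mean, and $\langle\hat B\rangle=N\langle r^{-2}\rangle/2M$.
Immediately after the pulse $\delta n=0$, and at such an instant Eq.~\eqref{eq:model} gives $\delta\ddot n/\delta\dot n=\dot W/W$.
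Comparing the two, the friction felt by a newly imprinted wave is exactly
\begin{equation}
2\gamma+\kappa\frac{\dot R}{R}=-\frac{d}{dt}\ln\left(R^2\langle r^{-2}\rangle\right),
\label{eq:local}
\end{equation}
independent of $A$.
The moment $\langle r^{-2}\rangle$ already appears in the variational mode equations of Ref.~\cite{Llorente2019}; Eq.~\eqref{eq:local} requires no ansatz.
For a ring that keeps its T-F profile, Eq.~\eqref{eq:S} below gives $\gamma=0$ and $\kappa=5\zeta^2/12+O(\zeta^4)$ at this instant, again positive.

Lastly, we follow a large wave for a finite time.
Consider a closed loop of preparations labeled by $\sigma$, for example two pulses with strengths $A\cos\sigma$ and $A\sin\sigma$.
Suppose that the density $n$ stays smooth and positive and that the phase $\phi$ has no winding.
The equations $\hbar\dot n=\delta H/\delta\phi$ and $\hbar\dot\phi=-\delta H/\delta n$ conserve Poincar\'e's invariant~\cite{Arnold1989} $I=\hbar\oint d\sigma\int\phi\,\partial_\sigma n\,d^3x$, because $\dot I=-\oint\partial_\sigma H\,d\sigma=0$.

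For a thin ring with any equation of state, with or without quantum pressure, $I$ can be expressed through the number of atoms per radian, $\nu(\theta,t)$.
The standing wave is symmetric about $\theta=\pi/2$, so no current crosses that point.
The count $C=\int_{\pi/2}^\theta\nu\,d\theta'$ then obeys $\dot C=-\hbar\nu\,\partial_\theta\phi/MR^2$.
Integrating $I$ by parts in $\theta$ gives
\begin{equation}
\oint d\sigma\int_0^{2\pi}\frac{\dot C\,\partial_\sigma C}{\nu}\,d\theta=\frac{I}{MR^2(t)}.
\label{eq:nonlinear}
\end{equation}
For a weak wave the left side is $(2\pi^2/N)\oint\delta\dot n\,d(\delta n)$, the area whose scaling defines $\kappa$.
Equation~\eqref{eq:nonlinear} thus extends $\gamma_{\rm H}=\alpha$ to any amplitude and any ramp, provided that all azimuthal harmonics are kept.

These results bear on each of the three causes proposed in Ref.~\cite{Banik2022}.
First, thickness was estimated to alter $\alpha$ by up to 10\%.
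In the combination $\bar\kappa$, its effect in a T-F ring is small and positive.
Second, radial mode mixing was estimated to alter $\gamma_{\rm H}$ by up to 20\%.
It contributes nothing to $\bar\kappa$, and the near equality of $\kappa_{\rm e}$ and $\kappa_{\rm c}$ shows no sign of it.
Third, nonlinearity changes neither Eq.~\eqref{eq:local} nor Eq.~\eqref{eq:nonlinear}.
It can still move part of $I$ into harmonics that a fit to $\sin\theta$ discards, so it remains a candidate.

We have not refitted the images, and we do not identify the cause of the anomaly.
Our finite-time results assume either small amplitude or a thin ring.
They also constrain the Wronskian rather than the output of a least-squares fit.
The two can differ only if the fit is inaccurate, and the required error is large.
A relative error $\epsilon$ in the final vector $(\delta n,\delta\dot n/\omega)$ changes $W_{\rm f}$ by a factor between $(1-\epsilon)^2$ and $(1+\epsilon)^2$.
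Reconciling the central values with $\bar\kappa\ge0$ therefore needs $[(1+\epsilon)/(1-\epsilon)]^2\ge\lambda^{0.35}$, or $\epsilon\ge0.10$ for some phonon phase.
A thermal cloud or a rough trap could change $Z$ in ways that Eq.~\eqref{eq:Z} does not cover.
A detection gain 10\% lower in the small ring, or an 11\% overestimate of $\lambda$, would also reproduce the reported $\bar\kappa$.

Future experiments can separate these possibilities.
By Eq.~\eqref{eq:main}, an anomaly of linear origin must already be present in two \emph{static} rings, as a 19\% deficit in the small ring's response to a weak calibrated pulse, relative to the thin-ring scaling $w\propto R^{-2}$.
Equation~\eqref{eq:recip} can be tested by exchanging the delays before and after the ramp, with no fitted parameters.
Equation~\eqref{eq:nonlinear} would permit measurements of Hubble friction with the large signals that imaging favors.

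\section*{Supplemental Material}

\emph{Oscillator strengths.}---%
Let $g$ be the interaction constant and $\mu$ the chemical potential.
The T-F condensate occupies the torus $c^2\equiv(\mu-V)/M>0$, of volume $\mathcal V$.
Its perturbations obey $\ddot n_1=-\mathcal Ln_1$, with $\mathcal L=-\nabla\cdot c^2\nabla$~\cite{Stringari1996}.
We write $(\cdot,\cdot)$ for the ordinary $L^2$ product on the torus.
The pulse sets $n_1=0$ and $\dot n_1=-A\mathcal Lf/g$.
Hence $w_k=\omega_k^2(e_k,f)^2/g$ for normalized eigenfunctions $e_k$.

Put $r=R(1+\zeta x)$ and let $y$ be $z$ divided by the vertical T-F radius.
Then $c^2=\mu h/M$ with $h=1-x^2-y^2$, and the volume element is proportional to $(1+\zeta x)\,dx\,dy$ on the unit disc.
The term odd in $x$ drops out of the normalization, giving $gN=\mu\mathcal V/2$ and $\mathcal V\propto R\mu$.
Thus $\mu\propto R^{-1/2}$ at any thickness~\cite{Eckel2021}, and $\zeta^2\propto R^{-5/2}$.
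Since $(f,f)=\mathcal V/2$,
\begin{equation}
Z_k=p_k\xi_k,\quad p_k=\frac{(e_k,f)^2}{(f,f)},\quad \xi_k=\frac{2MR^2\omega_k^2}{\mu},
\end{equation}
with $\sum_kp_k=1$.
In these units, $\omega_r^2$ corresponds to $\xi=G\equiv4/\zeta^2$.

\emph{Spectral gap.}---%
We use the method of Bakry and \'Emery~\cite{Bakry1985}.
Write $a=c^2$ and let $\chi$ be smooth up to the edge.
All boundary terms below vanish, because $a$ does.
We have $(\mathcal L\chi,\mathcal L\chi)=\int a\nabla\chi\cdot\nabla\mathcal L\chi$, where
\begin{equation*}
\nabla\mathcal L\chi=-\nabla\nabla a\cdot\nabla\chi-\Delta\chi\,\nabla a-\nabla\nabla\chi\cdot\nabla a-a\nabla\Delta\chi .
\end{equation*}
In the two middle terms, write $a\nabla a=\nabla(a^2)/2$ and integrate by parts.
The third derivatives cancel, leaving
\begin{align}
(\mathcal L\chi,\mathcal L\chi)={}&\frac1M\int a\,\nabla\chi\cdot\nabla\nabla V\cdot\nabla\chi\nonumber\\
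&+\frac12\int a^2\left[(\Delta\chi)^2+|\nabla\nabla\chi|^2\right].
\end{align}
If $\chi$ is axisymmetric, the first term is $\int a[\omega_r^2(\partial_r\chi)^2+\omega_z^2(\partial_z\chi)^2]$.
Therefore
\begin{equation}
(\mathcal L\chi,\mathcal L\chi)\ge\omega_r^2\,(\chi,\mathcal L\chi).
\label{eq:gap}
\end{equation}

Smooth functions suffice to test this inequality.
On axisymmetric functions, $\mathcal L=\mathcal L_0-(a/r)\partial_r$, where $\mathcal L_0$ is the corresponding operator on the flat elliptical cross section.
This operator is symmetric and does not raise the degree of a polynomial, so it has a complete set of polynomial eigenfunctions.
The extra term obeys $\|(a/r)\partial_r\chi\|^2\le{\rm const}\times(\chi,\mathcal L_0\chi)$ in the flat norm, so its relative bound is zero.
Polynomials are therefore a core for $\mathcal L$ in this sector.

Equation~\eqref{eq:gap} and $\mathcal L\ge0$ show that the only axisymmetric spectrum below $\omega_r^2$ is the simple eigenvalue zero.
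In the $\sin\theta$ sector the operator acquires the nonnegative term $c^2/r^2$.
By the min-max principle, it has at most one eigenvalue below $\omega_r^2$.

\emph{Proof of Eq.~\eqref{eq:Z}.}---%
Because $\mathcal Lf=c^2f/r^2$, the first two moments of $\xi$ are elementary.
With an overbar denoting the uniform average on the disc,
\begin{align}
S&\equiv\sum_kp_k\xi_k=\overline{\frac{2h}{1+\zeta x}}=\sum_{j\ge0}s_j\zeta^{2j}=R^2\langle r^{-2}\rangle,
\label{eq:S}\\
T&\equiv\sum_kp_k\xi_k^2=\overline{\frac{4h^2}{(1+\zeta x)^3}}=\frac43\sum_{j\ge0}t_j\zeta^{2j}.
\end{align}
Integrating over $y$ leaves the weights $(1-x^2)^{3/2}$ and $(1-x^2)^{5/2}$, whose moments give $s_0=t_0=1$ and
\begin{equation*}
\frac{s_{j+1}}{s_j}=\frac{2j+1}{2j+6},\qquad
\frac{t_{j+1}}{t_j}=\frac{(2j+3)(2j+4)}{(2j+2)(2j+8)}.
\end{equation*}
Both sequences decrease, with $s_1=1/6$, $s_2=1/16$ and $t_1=3/4$.
For $\zeta^2\le1/4$, bounding the tails by geometric series gives
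\begin{gather}
1+\frac{\zeta^2}{6}+\frac{\zeta^4}{16}\le S\le1+\frac{3\zeta^2}{16},\\
T\le\frac43(1+\zeta^2),\qquad T-S^2\le\frac13+\zeta^2 .
\end{gather}
Since $S<G$, there is exactly one mode below $G$, the phonon.
The upper bound in Eq.~\eqref{eq:Z} follows from $Z\le S$.

Every other mode has $\xi_k\ge G$.
The function $\xi/(\xi-S)^2$ decreases for $\xi>S$, so these modes satisfy $\xi_k\le G(\xi_k-S)^2/(G-S)^2$.
Summing with the weights $p_k$,
\begin{equation}
S-Z\le\frac{G\,(T-S^2)}{(G-S)^2}\le\frac{23}{80}\,\zeta^2\left(\frac13+\zeta^2\right).
\end{equation}
Here we used $S/G\le67/1024$, which implies $(1-S/G)^{-2}<23/20$.
Therefore
\begin{equation}
Z-1\ge\zeta^2\left(\frac{17}{240}-\frac{9\zeta^2}{40}\right)\ge\frac{7\zeta^2}{480}>\frac{\zeta^2}{70},
\end{equation}
which completes the proof.

\emph{Proof of Eq.~\eqref{eq:GP}.}---%
We now keep quantum pressure and neglect the density at the axis.
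In the ground state all $Z_k\ge0$.
The initial slope $\dot F=-AN\langle r^{-2}\rangle/2M$ gives the sum rule $\sum_kZ_k=R^2\langle r^{-2}\rangle$, and hence the upper bound.

For the lower bound, consider the center-of-mass coordinate $Y=\int r\sin\theta\,n_1\,d^3x$.
Interactions cancel from its equation of motion, as in Kohn's theorem~\cite{Kohn1961}, leaving
\begin{equation}
\ddot Y+\omega_r^2Y=\omega_r^2RF .
\end{equation}
Each mode thus has $b_kY_k=RF_k$, with $b_k=1-\omega_k^2/\omega_r^2$.
A mode with $b_k=0$ has $F_k=0$ and is not excited by the pulse.
Just after the pulse $\dot Y=-AN\langle r^{-1}\rangle/2M$, so $\sum_kZ_k/b_k=R\langle r^{-1}\rangle$.
By hypothesis only the phonon has $b_k>0$, which gives
\begin{equation}
Z\ge\left(1-\omega^2/\omega_r^2\right)R\langle r^{-1}\rangle .
\end{equation}
Finally, multiply the stationary GP equation for the real ground state $\psi$ by $\partial_r\psi$ and integrate over $dr\,dz$.
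Total derivatives drop out, leaving
\begin{equation}
M\omega_r^2\int(R-r)\psi^2\,dr\,dz=\frac{\hbar^2}{M}\int\frac{(\partial_r\psi)^2}{r}\,dr\,dz\ge0 .
\end{equation}
This states that $R\langle r^{-1}\rangle\ge1$, and Eq.~\eqref{eq:GP} follows.

\end{document}
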